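\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Sharp bounds for roll waves in the Saint-Venant equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bounded entropy solutions, of arbitrary size, of the Saint-Venant equations for turbulent flow down an incline. When the Froude number $F$ exceeds $2$, the uniform flow is unstable and breaks into roll waves. We prove that the long-time mean discharge of a periodic solution of unit mean depth lies between $1$ and $\frac2F\left(\frac{F+1}{3}\right)^{3/2}$, whatever the period and the initial data. Both values are attained, the second by one of Dressler's waves. As a consequence, the mean square fluctuation of the velocity is bounded independently of the period. We also obtain an absorbing ball in $L^\infty$, and we show that for $F\le2$ every periodic solution converges to the uniform flow. The main tool is a maximum principle for a Riemann invariant corrected by a primitive of the depth.
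\end{abstract}

\section{Introduction}
\subsection{The Saint-Venant equations}
A shallow turbulent layer of water running down an inclined channel is described by
\begin{equation}\label{SV}\tag{S-V}
\begin{aligned}
&\partial_t h+\partial_x(hu)=0,\\
&\partial_t(hu)+\partial_x\Big(hu^2+\frac{h^2}{2F^2}\Big)=h-|u|u .
\end{aligned}
\end{equation}
Here $h\ge0$ is the depth, $u$ the velocity, $hu$ the discharge and $F>0$ the Froude number. The right-hand side accounts for gravity and for Ch\'ezy's bottom friction. Mass is conserved, and the system is invariant under the scaling
\begin{equation}\label{scaling}
(h,u)(t,x)\longmapsto(\ell h,\sqrt\ell\,u)\big(t/\sqrt\ell,\,x/\ell\big),\qquad \ell>0 .
\end{equation}
For $L$-periodic solutions we may therefore assume that the mean depth is $1$. The corresponding uniform flow is $h=u=1$.

Jeffreys \cite{Jeffreys} found that this flow is linearly unstable exactly when $F>2$. The growing disturbances steepen into trains of bores, called roll waves, and Dressler \cite{Dressler} constructed periodic travelling waves of this kind. In experiments and simulations the trains are irregular: large bores overtake small ones and absorb them, so that wavelength and amplitude increase along the channel \cite{Brock,CDK,BM}.

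It is thus natural to ask whether the instability always saturates, and whether it does so at a level independent of $L$. The energy balance
\begin{equation}\label{energy}
\frac{d}{dt}\int_0^L\Big(\frac{hu^2}{2}+\frac{h^2}{2F^2}\Big)dx\le\int_0^L hu\,dx-\int_0^L|u|^3dx
\end{equation}
does not answer the question, because friction gives no control of the depth. It does single out the mean discharge. This is both the quantity of water carried by the channel and the power which friction and shocks have to dissipate.

\subsection{Known bounds}
For $F>2$, the rigorous theory is mostly perturbative. Jin and Katsoulakis \cite{JK} justified, in the presence of artificial viscosity, a weakly nonlinear limit leading to a Burgers equation with a source. The spectral stability of Dressler's waves was studied by Noble \cite{Noble} and by Johnson, Noble, Rodrigues, Yang and Zumbrun \cite{JNRYZ}. For the viscous system, spectrally stable roll waves are nonlinearly stable under small perturbations \cite{JZN}. For $F<2$, the general theory of relaxation systems applies near equilibrium \cite{CLL,Yong}, and the stability of hydraulic shock profiles is treated in \cite{YZ}.

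For large data, the method of invariant regions \cite{CCS} gives
\begin{equation}\label{trivial}
|u|+\frac{2\sqrt h}{F}\le C+t .
\end{equation}
This allows the depth to grow like $t^2$ and the mean discharge like $t$. We are not aware of an earlier bound for general solutions with $F>2$ which is uniform in time, even for a fixed period. Nor are we aware of a result excluding persistent motions of large amplitude in the whole range $F\le2$.

\subsection{Main result}
For $F\ge2$ we set
\[
Q_*=\frac2F\Big(\frac{F+1}{3}\Big)^{3/2}.
\]
\begin{theorem}\label{intro}
Let $L>0$ and let $(h,u)$ be an $L$-periodic entropy solution of \eqref{SV} with mean depth $1$. Put $Q_T=\frac1{LT}\int_0^T\int_0^Lhu\,dx\,dt$. If $F>2$, then
\begin{equation}\label{sharp}
1\le\liminf_{T\to\infty}Q_T\le\limsup_{T\to\infty}Q_T\le Q_* ,
\end{equation}
and both bounds are attained, the upper one for suitable $L$. If $F\le2$, the solution converges to the uniform flow.
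\end{theorem}

In other words, roll waves never decrease the capacity of the channel, and they increase it at most by the factor $Q_*$. No smallness is assumed, and dry regions are allowed. We also prove that the depth is eventually bounded by $C\sqrt{1+L}$, and on the whole line we replace the growth $t^2$ of \eqref{trivial} by $\sqrt t$. We do not claim that these two pointwise bounds are optimal.

The upper bound in \eqref{sharp} comes from a maximum principle. Nonlocal corrections of the Riemann invariants were used earlier by Tsuge \cite{Tsuge} to construct time-periodic solutions of forced gas dynamics. The derivation of invariant regions from kinetic entropies is due to Lions, Perthame and Tadmor \cite{LPT}. The new point here is that, for one particular weight, a primitive of the depth balances gravity and friction with no loss in the constant. For $F\le2$ we use instead Varadhan's interaction identity, for which we refer to Golse and Perthame \cite{GP} and, in the periodic setting, to Goldman, Josien and Otto \cite{GJO}.

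Section \ref{sec:main} contains the precise statements and the ingredients of the proof. The theorems are deduced from them in Section \ref{sec:proof}. Sections \ref{sec:comp}, \ref{sec:wave} and \ref{sec:relax} establish the three main ingredients. The appendix gives the definition of entropy solutions and proves their existence.

\section*{General notations}
We write $z_\pm=\max(\pm z,0)$, and $\av f=\frac1L\int_0^Lf\,dx$ for an $L$-periodic function $f$. The pressure, the sound speed and the Riemann invariants are
\[
p=\frac{h^2}{2F^2},\qquad c=\frac{\sqrt h}{F},\qquad R=u+2c,\qquad S=u-2c .
\]
We call $\{h>0\}$ the wet set and $\{h=0\}$ the dry set. On the wet set we put
\[
a=1-\frac{|u|u}{h}.
\]
Let $d\mu=\frac2\pi\sqrt{1-s^2}\,ds$, a probability measure on $[-1,1]$. For $g\in C^1(\R)$, with $\xi=u+2cs$, we define
\[
\eta_g=h\int g(\xi)\,d\mu,\qquad q_g=h\int(u+cs)\,g(\xi)\,d\mu,\qquad\beta_g=\int g'(\xi)\,d\mu .
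\]
The entropy inequality associated with a convex $g$ is
\begin{equation}\label{ent}\tag{E}
\partial_t\eta_g+\partial_xq_g\le\beta_g\,(h-|u|u).
\end{equation}
The choices $g=\pm1$ and $g=\pm\xi$ give \eqref{SV}, and $g=\xi^2/2$ gives \eqref{energy}. Definition \ref{def} specifies what is required on the dry set.

Pointwise statements about solutions hold almost everywhere, and limits as $t\to\infty$ are taken outside a null set of times. Constants $C_F$ depend only on $F$. Constants $C$ may depend on the solution.

\section{Main theorems and structure of the proof}\label{sec:main}
\subsection{Main theorems}
The upper bound does not need periodicity. It is enough to assume that, for some $D\ge0$, the initial depth satisfies
\begin{equation}\label{H}
\int_y^xh_0\le x-y+D\qquad\text{for all }y<x .
\end{equation}
This holds with $D=L$ for $L$-periodic data of mean depth $1$. After the scaling \eqref{scaling}, it holds with $D=0$ for any bounded data.

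\begin{theorem}\label{super}
Let $F>2$ and let $(h,u)$ be an entropy solution of \eqref{SV} satisfying \eqref{H}.
\begin{enumerate}
\item[(i)] There is $C$ such that, for almost every $x$ and all $T>0$,
\[
\int_0^T(hu)(t,x)\,dt\le Q_*T+C .
\]
\item[(ii)] For $t$ large enough, $h+u^2\le C_F\sqrt t$ on the wet set.
\item[(iii)] Suppose that the solution is $L$-periodic and $\av{h_0}=1$. Then, for $t$ large enough, $h+u^2\le C_F\sqrt{1+L}$ on the wet set. Moreover $\int_0^T\av{hu}dt\ge T-C$ for all $T>0$.
\end{enumerate}
\end{theorem}

The bound on the discharge controls the distance to the uniform flow, independently of the period.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{super}(iii), write $\overline f=\limsup_{T\to\infty}\frac1T\int_0^T\av f dt$. Then
\[
\overline{(u-1)^2(1+2|u|)}\le2(Q_*-1),\qquad
\overline{|h-u^2|}\le2\Big(1-\frac4{F^2}\Big),\qquad
\overline{h^{3/2}}\le\Big(\frac{F+1}3\Big)^{3/2}.
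\]
\end{corollary}

Since $Q_*-1=(F-2)^2/24+O((F-2)^3)$, the mean amplitude of every solution is $O(F-2)$ near the threshold, uniformly in $L$. At and below the threshold, Jeffreys' linear criterion gives global attraction.

\begin{theorem}\label{sub}
Let $0<F\le2$ and let $(h,u)$ be an $L$-periodic entropy solution of \eqref{SV} with $\av{h_0}=1$. Then $(h,hu)(t)\to(1,1)$ in $L^2(0,L)$ as $t\to\infty$.
\end{theorem}

\subsection{Structure of the proof}
We first explain the upper bound for a smooth periodic solution with $h>0$ and $u\ge0$. By conservation of mass there is a periodic function $Z$ such that
\begin{equation}\label{Z}
\partial_tZ=hu,\qquad\partial_xZ=1-h .
\end{equation}
The mean discharge is the growth rate of $Z$. Along a fast characteristic $\dot x=u+c$ we have $\dot R=a$ and $\dot Z=u+c(1-h)$. Hence, for $\lambda>0$,
\begin{equation}\label{G}
\frac d{dt}(\lambda R+Z)=G_\lambda(h,u):=\lambda\Big(1-\frac{u^2}h\Big)+u+c(1-h).
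\end{equation}
Friction penalizes large velocities, and the term $-ch$, which comes from transport alone, penalizes large depths. So $G_\lambda$ is bounded from above, and $Z$ cannot grow faster than $\sup G_\lambda$. The best choice of $\lambda$ gives $Q_*$.

Our first ingredient replaces the characteristics in this argument by entropy inequalities.

\begin{proposition}[Comparison with Lipschitz barriers]\label{comp}
Let $F>0$ and let $(h,u)$ be an entropy solution with initial time $t_0$. Let $k^-\le0\le k^+$ be bounded Lipschitz functions on $[t_0,t_1]\times\R$, and set
\[
d^+=(R-k^+)_+,\qquad d^-=(k^--S)_+,\qquad d=\max(d^+,d^-).
\]
Assume that $hd=0$ at time $t_0$ and that, for some $C$, we have on the wet set
\begin{align}
a-\partial_tk^+-(u+c)\partial_xk^+&\le Cd\qquad\text{wherever }R>k^+,\label{up}\\
\partial_tk^-+(u-c)\partial_xk^--a&\le Cd\qquad\text{wherever }S<k^-.\label{low}
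\end{align}
Then $k^-\le S$ and $R\le k^+$ on the wet part of $[t_0,t_1]\times\R$. If $u\ge0$ almost everywhere, the assumption $k^+\ge0$ is not needed.
\end{proposition}

When we specify only one barrier, the other is a constant lying beyond the range of $R$ and $S$ on $[t_0,t_1]\times\R$.

The second ingredient collects the properties of $G_\lambda$.

\begin{lemma}[Two pointwise inequalities]\label{alg}
Let $F>2$, $h>0$, $u\ge0$ and $r_*=\sqrt{(F+1)/3}$.
\begin{enumerate}
\item[(i)] For $\lambda=r_*/2$ we have $G_\lambda(h,u)\le Q_*$.
\item[(ii)] There is $C_0$, depending only on $F$, such that $G_\lambda(h,u)\le-\lambda$ whenever $\lambda\ge1$ and $R\ge C_0\lambda^{1/3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $r=\sqrt h$. Since $Q_*=2r_*^3/F$ and $F+1=3r_*^2$, we have
\[
Q_*-r-\frac{r-r^3}{F}=\frac{(r-r_*)^2(r+2r_*)}{F}.
\]
For $\lambda=r_*/2$, maximizing in $u$ gives
\[
\lambda\Big(1-\frac{u^2}{h}\Big)+u\le\frac{r_*}2+\frac{r^2}{2r_*}=r+\frac{(r-r_*)^2}{2r_*}.
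\]
Therefore
\[
Q_*-G_\lambda\ge(r-r_*)^2\,\frac{2rr_*+4r_*^2-F}{2Fr_*}\ge0,
\]
because $4r_*^2>F$. This is (i).

For $\lambda\ge1$ we use $u\le\frac{\lambda u^2}{2h}+\frac h2$ to get
\[
G_\lambda\le\lambda+C_F-\frac{\lambda u^2}{2h}-\frac{h^{3/2}}{2F}.
\]
If $G_\lambda>-\lambda$, it follows that $u^2\le C_Fh$ and $h^{3/2}\le C_F\lambda$, so that $R\le C_F\lambda^{1/3}$. This proves (ii).
\end{proof}

The sign of $u$ matters in \eqref{G}, since friction increases $R$ when the water runs uphill. The third ingredient shows that for $F>2$ this stops in finite time.

\begin{lemma}[The flow becomes fast]\label{fast}
Let $F>2$. For every entropy solution there is $t_0$ such that $u\ge2c$ on $(t_0,\infty)\times\R$.
\end{lemma}
\begin{proof}
Choose $K>0$ with $S\ge-K$ initially, and let $k^-(t)=-\big(K-(1-4/F^2)t\big)_+$. Where $S<k^-$ we have $u<2c$, hence $a\ge1-4/F^2\ge\partial_tk^-$. By Proposition \ref{comp}, $S\ge0$ on the wet set for $t>t_0:=K/(1-4/F^2)$.

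Now take $g=\xi_-^2$ in \eqref{ent}. For $t>t_0$ the left-hand side vanishes, and the right-hand side equals $-2u_-^3\one_{\{h=0\}}$. So $u\ge0$ on the dry set as well.
\end{proof}

The optimality of $Q_*$ is checked on Dressler's family.

\begin{proposition}[An optimal roll wave]\label{wave}
For every $F>2$ there is a periodic travelling entropy solution of \eqref{SV} with positive depth, $\av h=1$ and $\av{hu}=Q_*$.
\end{proposition}

The last ingredient concerns $F\le2$. It says that the velocity relaxes to its equilibrium value $\sqrt h$. The interaction identity will then force $h$ to become constant.

\begin{proposition}[Relaxation]\label{relax}
Under the assumptions of Theorem \ref{sub}:
\begin{enumerate}
\item[(i)] $h$ and $u\one_{\{h>0\}}$ are bounded on $(0,\infty)\times\R$;
\item[(ii)] the function $e(t)=\langle(u-\sqrt h)^2\rangle$ satisfies $\int_t^{t+1}e\to0$ as $t\to\infty$;
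\item[(iii)] there are $g\in C^1(\R)$, $A>0$ and $b\in\{3/2,2\}$ such that $\eta_g(h,\sqrt h)=Ah^b$ and $\av{\eta_g}(t)$ has a limit as $t\to\infty$.
\end{enumerate}
\end{proposition}

\section{Proof of Theorems \ref{super} and \ref{sub}}\label{sec:proof}
Theorem \ref{intro} follows from Theorems \ref{super} and \ref{sub}, Proposition \ref{wave}, and the fact that the uniform flow has discharge $1$. Throughout this section, $Z$ is the Lipschitz solution of \eqref{Z} with $Z(0,x)=\int_0^x(1-h_0)$.

\begin{proof}[Proof of Theorem \ref{super} and Corollary \ref{cor}]
Fix $t_0$ as in Lemma \ref{fast}. Increasing it if necessary, we may use it as an initial time (see the appendix). Let $R_0\ge0$ be an upper bound for $R(t_0,\cdot)$.

\medskip
\textit{Step 1. The potential.}
By \eqref{H}, $Z(0,y)\le Z(0,x)+D$ for $y<x$. The function $\zeta(x)=\sup_{y\le x}Z(0,y)$ is therefore finite, nondecreasing and Lipschitz. Let $W=Z-\zeta$. Then $-D\le W(0,\cdot)\le0$ and $\partial_tW=hu$, so $W$ is bounded on bounded time intervals. In addition, $V=W$ satisfies
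\begin{equation}\label{V}
\partial_tV\le hu,\qquad\partial_xV\le1-h .
\end{equation}
For $t>t_0$ we have $u\ge0$. Hence every Lipschitz function $V$ with \eqref{V} satisfies, on the wet set,
\begin{equation}\label{key}
\lambda a+\partial_tV+(u+c)\partial_xV\le G_\lambda(h,u).
\end{equation}

\medskip
\textit{Step 2. The upper bound on the discharge.}
Let $\lambda=r_*/2$ and
\[
k^+=\frac{M+Q_*t-W}{\lambda},
\]
where $M$ is so large that $k^+(t_0,\cdot)\ge R_0$. By \eqref{key} and Lemma \ref{alg}(i), condition \eqref{up} holds with $C=0$. Since $u\ge0$, Proposition \ref{comp} applies and gives $0<R\le k^+$ on the wet set for all $t>t_0$.

In particular $h=0$ almost everywhere on $\{k^+<0\}$. Thus
\[
\partial_t(W-M-Q_*t)_+=(hu-Q_*)\one_{\{k^+<0\}}\le0 .
\]
It follows that
\begin{equation}\label{Wbound}
W(t,x)\le M+Q_*t\qquad\text{for all }t\ge t_0,\ x\in\R .
\end{equation}
As $\int_0^Thu\,dt=W(T,x)-W(0,x)$, this proves (i).

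\medskip
\textit{Step 3. Pointwise bounds.}
Let $\Lambda\ge1$, and let $V$ be a Lipschitz function on $[t_0,t_1]\times\R$ which satisfies \eqref{V} and $|V|\le\Lambda$. We claim that
\begin{equation}\label{amp}
R\le(C_0+2)\Lambda^{1/4}\qquad\text{on the wet set, for }t_0+R_0<t<t_1 .
\end{equation}
Take $\lambda=\Lambda^{3/4}$ and
\[
k^+=C_0\lambda^{1/3}+(R_0+t_0-t)_++\frac{\Lambda-V}{\lambda}.
\]
Then $k^+(t_0,\cdot)\ge R_0$. Where $R>k^+$ we have $R>C_0\lambda^{1/3}$, so \eqref{key} and Lemma \ref{alg}(ii) give
\[
a-\partial_tk^+-(u+c)\partial_xk^+\le1+\frac{G_\lambda}\lambda\le0 .
\]
Proposition \ref{comp} yields $R\le k^+$, which implies \eqref{amp}.

For (ii) we take $V=W$. This function is nondecreasing in time after $t_0$, so by \eqref{Wbound} we can choose $\Lambda=2Q_*t_1$ for all large integers $t_1$.

In the periodic case we take $V=Z-\av Z$. Then $\partial_xV=1-h$ and $|V|\le L$. Moreover $\partial_tV=hu-\av{hu}\le hu$ for $t>t_0$. So we can choose $\Lambda=1+L$ and $t_1$ arbitrary.

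Since $u\ge0$, we have $h+u^2\le C_FR^2$. This proves (ii) and the first part of (iii).

\medskip
\textit{Step 4. The lower bound and the corollary.}
In the periodic case, $\av{hu}$ is bounded in time by Step 3. The momentum equation and \eqref{energy} thus give
\begin{equation}\label{bal}
\Big|\int_{t_0}^T\av{u^2-1}dt\Big|\le C,\qquad\int_{t_0}^T\av{u^3}dt\le\int_{t_0}^T\av{hu}dt+C .
\end{equation}
Because $(u-1)^2(1+2u)=2(u^3-1)-3(u^2-1)$, we deduce
\[
0\le\int_{t_0}^T\av{(u-1)^2(1+2u)}dt\le2\int_{t_0}^T\big(\av{hu}-1\big)dt+C .
\]
This completes (iii). Combined with (i), it also gives the first bound of the corollary.

By Lemma \ref{fast}, $(h-u^2)_+\le(1-4/F^2)h$ for $t>t_0$. By \eqref{bal}, $h-u^2$ has zero long-time mean. The second bound follows. The third follows from (i) and $h^{3/2}\le\frac F2hu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
\textit{Step 1. The interaction identity.}
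Let $Y=Z-\av Z$, so that $|Y|\le L$, $\partial_xY=1-h$ and $\partial_tY=hu-\av{hu}$. Testing the momentum equation with $Y$, we obtain in the sense of distributions
\[
\frac d{dt}\av{Yhu}=\av{hu^2}-\av{hu}^2-\av{(h-1)p}+\av{Y(h-|u|u)}.
\]
Let a prime denote evaluation at a second point $x'$, and let $\langle\!\langle\cdot\rangle\!\rangle$ be the mean over $(x,x')$. As $\av h=1$, the identity can be written
\begin{equation}\label{inter}
\frac d{dt}\av{Yhu}=\frac12\big\langle\!\big\langle hh'(u-u')^2-(h-h')(p-p')\big\rangle\!\big\rangle+\av{Y(h-|u|u)}.
\end{equation}
Put $r=\sqrt h$. Since $F\le2$ and $2(r^2+r'^2)\ge(r+r')^2$,
\begin{align*}
(h-h')(p-p')-hh'(r-r')^2
&=(r-r')^2\Big(\frac{(r+r')^2(r^2+r'^2)}{2F^2}-r^2r'^2\Big)\\
&\ge\frac{(r-r')^2}{16}\big((r+r')^4-16r^2r'^2\big)\ge\frac{(r-r')^6}{16}.
\end{align*}
By Proposition \ref{relax}(i), replacing $u$ by $r$ in the right-hand side of \eqref{inter} produces an error of at most $C(\sqrt e+e)$. Hence
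\[
\frac d{dt}\av{Yhu}+\frac1{32}\big\langle\!\big\langle(r-r')^6\big\rangle\!\big\rangle\le C(\sqrt e+e).
\]
The function $\av{Yhu}$ is bounded, and $\av{|h-1|}\le\langle\!\langle|h-h'|\rangle\!\rangle$. Using Proposition \ref{relax}(ii) and H\"older's inequality, we conclude that
\begin{equation}\label{cesaro}
\lim_{T\to\infty}\frac1T\int_0^T\av{|h-1|}dt=0 .
\end{equation}

\medskip
\textit{Step 2. Removing the time average.}
With $g$ from Proposition \ref{relax}(iii), we have $|\av{\eta_g}-A\langle h^b\rangle|\le C\sqrt e$. By \eqref{cesaro}, the limit of $\av{\eta_g}$ must be $A$. Therefore $\int_t^{t+1}\langle h^b\rangle\to1$. On bounded sets, $h^b-1-b(h-1)$ dominates a multiple of $(h-1)^2$. Using Proposition \ref{relax}(ii) again, we get
\begin{equation}\label{window}
\lim_{t\to\infty}\int_t^{t+1}\av{(h-1)^2+(u-1)^2}=0 .
\end{equation}

Finally, let $E=\big\langle\frac12h(u-1)^2+\frac1{2F^2}(h-1)^2\big\rangle$. The energy inequality and \eqref{SV} give
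\[
\frac{dE}{dt}\le\av{(u-1)(h-|u|u)}\le\av{(u-1)(h-1)}.
\]
We integrate from $\tau$ to $t$ and average over $\tau\in(t-1,t)$. By \eqref{window}, $E(t)\to0$. Since $h$ is bounded, this is the claim.
\end{proof}

\section{Proof of Proposition \ref{comp}}\label{sec:comp}
We have to show that $hd$ vanishes. To do so, we apply Gronwall's lemma to entropies truncated at the variable levels $k^\pm$.

\begin{proof}
\textit{Step 1. Constant levels.}
For $\kappa\in\R$, let $(\eta_\kappa,q_\kappa)$ be the entropy pair of $g=(\xi-\kappa)_+^2$. If $\kappa\ge0$, then $g'(0)=0$, and Definition \ref{def} gives
\begin{equation}\label{const}
\partial_t\eta_\kappa+\partial_xq_\kappa\le2\,\one_{\{h>0\}}\,ha\int(\xi-\kappa)_+\,d\mu .
\end{equation}
The right-hand side is bounded, because $ha=h-|u|u$.

If $u\ge0$, then \eqref{const} also holds for $\kappa<0$. Indeed, we apply the definition to $g-2|\kappa|\xi$ and add $2|\kappa|$ times the momentum equation. The only extra term is $-2|\kappa|u^2\one_{\{h=0\}}\le0$.

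\medskip
\textit{Step 2. Variable levels.}
Let $\rho_\delta\ge0$ be a mollifier supported in $(0,\delta)$, and let $\phi\ge0$ be a test function on $[t_0,t_1)\times\R$. We test \eqref{const} with the Lipschitz function $\phi\,\rho_\delta(\kappa-k^+)$ and integrate in $\kappa$. Only levels $\kappa>k^+$ occur, so \eqref{const} is available. In the terms containing $\rho_\delta'$ we integrate by parts in $\kappa$, using
\[
\partial_\kappa\eta_\kappa=-2h\int(\xi-\kappa)_+\,d\mu,\qquad
\partial_\kappa q_\kappa=-2h\int(u+cs)(\xi-\kappa)_+\,d\mu .
\]
All integrands are bounded and continuous in $\kappa$, so we can let $\delta\to0$. Denoting by $(\eta^+,q^+)$ the pair $(\eta_\kappa,q_\kappa)$ evaluated at $\kappa=k^+(t,x)$, we obtain
\begin{equation}\label{var+}
\partial_t\eta^++\partial_xq^+\le2h\int(\xi-k^+)_+\big[a-\partial_tk^+-(u+cs)\partial_xk^+\big]d\mu .
\end{equation}
The same argument with $g=(\kappa-\xi)_+^2$ and levels $\kappa<k^-\le0$ gives a pair $(\eta^-,q^-)$ with
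\begin{equation}\label{var-}
\partial_t\eta^-+\partial_xq^-\le2h\int(k^--\xi)_+\big[\partial_tk^-+(u+cs)\partial_xk^--a\big]d\mu .
\end{equation}
In both inequalities the right-hand side is understood to be zero on the dry set, and the initial value is zero.

\medskip
\textit{Step 3. The error terms.}
For $z\ge0$ and $j=1,2$, let
\[
\psi_j(z)=\int\big(z-2c(1-s)\big)_+^j\,d\mu .
\]
These functions are nondecreasing. Since $\xi=R-2c(1-s)=S+2c(1+s)$ and $\mu$ is even, we have $\eta^\pm=h\psi_2(d^\pm)$.

If $\xi>k^+$, then $R>k^+$ and $2c(1-s)\le d$. So the bracket in \eqref{var+} differs from the left-hand side of \eqref{up} by at most $\|\partial_xk^+\|_\infty d$, and is therefore at most $Cd$. The same holds for \eqref{var-}, by \eqref{low}. Hence both right-hand sides are at most $Chd\,\psi_1(d)$.

Next, $\mu\{1-s\le z\}$ is comparable to $\min(z,1)^{3/2}$. On the wet set this implies
\[
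d\,\psi_1(d)\le d^2\mu\{2c(1-s)\le d\}\le Cd^2\mu\{2c(1-s)\le d/2\}\le C\psi_2(d).
\]

\medskip
\textit{Step 4. Conclusion.}
Let $\eta=\eta^++\eta^-$ and $q=q^++q^-$. As $h\psi_2(d)\le\eta$, we have shown that
\[
\partial_t\eta+\partial_xq\le C\eta,\qquad\eta(t_0,\cdot)=0 .
\]
Moreover $|q|\le C\eta$, because the solution is bounded on $[t_0,t_1]\times\R$. Gronwall's lemma for $\int_\R\exp(-|x|)\,\eta\,dx$ gives $\eta=0$. Since $\psi_2(z)>0$ for $z>0$, we conclude that $d=0$ on the wet set.
\end{proof}

\section{Proof of Proposition \ref{wave}}\label{sec:wave}
We recall Dressler's construction \cite{Dressler}, normalized so that the sonic depth is $1$, and then select the wave with the right mean depth.

\begin{proof}
Let $\sigma=1+1/F$. We look for a solution depending on $x-\sigma t$ with
\begin{equation}\label{tw}
hu=\sigma h-\frac1F .
\end{equation}
The mass equation then holds, also across jumps, and $u>0$ when $h\ge1/F$. In this range the momentum equation reads
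\[
\frac1{F^2}\Big(\frac1h+\frac{h^2}2\Big)'=h-u^2=\frac{(h-1)P(h)}{F^2h^2},\qquad P(h)=F^2h^2-(1+2F)h+1 .
\]
It is satisfied if $h'=P(h)/(h^2+h+1)$ away from the jumps, and if $1/h+h^2/2$ is continuous across them.

We compute
\[
P\Big(\frac1F\Big)=-\frac1F<0,\qquad P\Big(\frac3{F+1}\Big)=\frac{(4F+1)(F-2)}{(F+1)^2}>0 .
\]
The larger root $h_\infty$ of $P$ therefore satisfies
\begin{equation}\label{roots}
\frac1F<h_\infty<\frac3{F+1}<1 .
\end{equation}

For $h_-\in(h_\infty,1)$, let $h_+>1$ be the other point at which $1/h+h^2/2$ takes the same value. We follow the differential equation from $h_-$ up to $h_+$, jump back to $h_-$, and repeat periodically. Since
\[
u+c-\sigma=\frac{h^{3/2}-1}{Fh}
\]
is positive on the left of each jump and negative on its right, the jumps are Lax shocks of the fast family. Such shocks of isentropic gas dynamics dissipate every convex entropy \cite{Dafermos}. We have thus constructed an entropy solution.

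Its period is $\int_{h_-}^{h_+}(h^2+h+1)P(h)^{-1}dh$, and its mean depth depends continuously on $h_-$. As $h_-\uparrow1$, the mean depth tends to $1$. As $h_-\downarrow h_\infty$, the integral diverges at its lower end while $h_+$ stays bounded, so the mean depth tends to $h_\infty$. By \eqref{roots}, some $h_-$ gives $\av h=3/(F+1)$. For this wave, \eqref{tw} yields $\av{hu}=2/F$.

The scaling \eqref{scaling} with $\ell=(F+1)/3$ turns it into a wave with mean depth $1$ and mean discharge $2\ell^{3/2}/F=Q_*$.
\end{proof}

\section{Proof of Proposition \ref{relax}}\label{sec:relax}
We need a uniform bound, the decay of $u-\sqrt h$, and a convergent entropy. We will repeatedly use that $|u|u-h$ has the sign of $u-\sqrt h$, and that
\begin{equation}\label{mono}
\big||u|u-h\big|\ge\tfrac12\big(u-\sqrt h\big)^2 .
\end{equation}

\begin{proof}
\textit{Step 1. The uniform bound for $F<2$.}
Let $\vartheta=(2-F)/(2+F)\in(0,1)$. Then
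\[
u-\sqrt h=\frac{2+F}4\,(S+\vartheta R).
\]
We apply Proposition \ref{comp} on an arbitrary interval $[0,t_1]$, with the constant barriers $k^+=K$ and $k^-=-\vartheta K$. Here $K>0$ is chosen so that they enclose the initial data.

If $R>K$, then $\sqrt h-u\le d$. If in addition $a>0$, then $u<\sqrt h$, so $(1+2/F)\sqrt h>K$. Hence $a\le C(\sqrt h-u)\le Cd$, which is \eqref{up}.

If $S<-\vartheta K$, then $u-\sqrt h\le d$. If in addition $a<0$, then $u>0$, so $2c>\vartheta K$. Hence $-a\le Cd$, which is \eqref{low}.

The constant $C$ may depend on $t_1$, but the barriers do not. This proves (i).

\medskip
\textit{Step 2. A dissipative entropy for $F<2$.}
Following \cite{CLL}, we look for an entropy with $\beta_g=0$ on the equilibrium curve $u=\sqrt h$. Thanks to the scaling, there is an explicit one, defined for all states. Since $2/F>1$, the number $N=\big(\int(1+2s/F)_-\,d\mu\big)^{-1}$ is finite. Let $g=\xi^2+N\xi_-^2$. Then
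\[
\beta_g=2u-2N\int(u+2cs)_-\,d\mu
\]
vanishes at $u=\sqrt h$ and increases in $u$ with slope at least $2$. Inequality \eqref{ent} holds for this $g$, and together with \eqref{mono} it gives
\[
\frac d{dt}\av{\eta_g}\le-\big\langle|u-\sqrt h|^3\big\rangle .
\]
As $\eta_g\ge0$, we obtain (ii) and the convergence of $\av{\eta_g}$. Finally $\eta_g(h,\sqrt h)=h^2\int g(1+2s/F)\,d\mu$, so (iii) holds with $b=2$.

\medskip
\textit{Step 3. The uniform bound for $F=2$.}
Now $R=u+\sqrt h$ and $S=u-\sqrt h$. Choose $\eps_0>0$ and $K\ge8\eps_0$ such that $S\ge-\eps_0$ and $R\le K$ initially. Since $a>0$ where $S<0$, Proposition \ref{comp} shows that $S\ge-\eps_0$ on the wet set for all times. If $u>0>S$, then $S_-<R$ and $a=4RS_-/(R+S_-)^2$, so that
\begin{equation}\label{a2}
\frac{S_-}R\le a\le\frac{4S_-}R .
\end{equation}
Let $\eps(t)=\eps_0\exp(-t/(2K))$, and take
\[
k^-=-\eps(t),\qquad k^+=K+8\big(\eps_0-\eps(t)\big)\in[K,2K].
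\]
Then $\partial_tk^-=\eps/(2K)$ and $\partial_tk^+=4\eps/K$.

If $R>k^+$, then $2u=R+S>0$. Either $S\ge0$ and $a\le0$, or \eqref{a2} gives $a\le4(\eps+d)/K$. This is \eqref{up}.

If $S<k^-$, then either $u\le0$ and $a\ge1\ge\partial_tk^-$, or \eqref{a2} gives $a\ge\eps/(2K+d)\ge\partial_tk^--Cd$. This is \eqref{low}.

Consequently $-\eps(t)\le S\le R\le2K$ on the wet set, which proves (i).

\medskip
\textit{Step 4. Relaxation for $F=2$.}
We claim that
\begin{equation}\label{pos}
\int_0^\infty\av{(h-|u|u)_+}dt<\infty .
\end{equation}
On the wet set the integrand is at most $C\eps(t)$, by Step 3. On the dry set it equals $u_-^2$. For $g=\xi_-^2$, the right-hand side of \eqref{ent} is nonpositive on the wet set and equals $-2u_-^3$ on the dry set. Therefore
\[
2\int_t^\infty\av{u_-^3\one_{\{h=0\}}}\le\av{\eta_g}(t)\le\eps(t)^2 .
\]
H\"older's inequality on unit time intervals now gives \eqref{pos}.

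The momentum $\av{hu}$ is bounded, and its derivative is $\av{h-|u|u}$. So \eqref{pos} implies that $\big\langle\big|h-|u|u\big|\big\rangle$ is integrable on $(0,\infty)$. By \eqref{mono} we obtain (ii). It also follows that $\av{hu}$ converges, which is (iii) with $g=\xi$, $A=1$ and $b=3/2$.
\end{proof}

\appendix
\section{Entropy solutions}
\subsection{Definition}
The left-hand side of \eqref{SV} is the system of isentropic gas dynamics with adiabatic exponent $2$. The pairs $(\eta_g,q_g)$ are its weak entropy pairs. As a function of $(h,hu)$, the entropy $\eta_g$ is convex when $g$ is convex, and $\beta_g$ is its derivative with respect to $hu$ \cite{LPT}.

\begin{definition}\label{def}
Let $h_0\ge0$ and $u_0$ belong to $L^\infty(\R)$. An entropy solution is a pair $(h,u)$ of measurable functions, bounded on $[0,T]\times\R$ for every $T$, with $h\ge0$, such that:
\begin{enumerate}
\item[(a)] inequality \eqref{ent} holds for $g=\pm1$, $g=\pm\xi$, $g=\xi_+^2$ and $g=\xi_-^2$;
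\item[(b)] for every convex $g\in C^1(\R)$ with $g'(0)=0$, inequality \eqref{ent} holds with its right-hand side multiplied by $\one_{\{h>0\}}$.
\end{enumerate}
The inequalities are understood against nonnegative test functions on $[0,\infty)\times\R$, with initial value $\eta_g(h_0,u_0)$.
\end{definition}

If $t_0$ is a Lebesgue point of $t\mapsto(h,u)(t)\in L^1_{\rm loc}(\R)$, then the restriction to $t\ge t_0$ is an entropy solution with initial time $t_0$.

\begin{remark}
On the dry set, the right-hand side of \eqref{ent} is $-g'(u)|u|u$, which is nonpositive when $g'(0)=0$. Our class therefore contains every bounded weak solution which satisfies \eqref{ent} for all convex $g$, whether or not one imposes $u=0$ on the dry set. All our theorems apply to these solutions. The solutions constructed below are known to be of this more restrictive kind only when their dry set is negligible: we do not show that their velocity vanishes there.
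\end{remark}

\subsection{Existence}
We use the compactness theorem of Lions, Perthame and Souganidis \cite{LPS} in the following form. Suppose that $(h^\nu,u^\nu)$ is locally bounded uniformly in $\nu$, that $h^\nu\ge0$, and that for every smooth $g$ the family $\partial_t\eta_g(h^\nu,u^\nu)+\partial_xq_g(h^\nu,u^\nu)$ is precompact in $H^{-1}_{\rm loc}$. Then a subsequence of $(h^\nu,h^\nu u^\nu)$ converges almost everywhere.

\begin{proposition}
For every $F>0$ and all bounded data with $h_0\ge0$, there is a global entropy solution of \eqref{SV}. It can be chosen $L$-periodic if the data are.
\end{proposition}
\begin{proof}
We follow the vanishing viscosity method of \cite{DiPerna,LPS}. Mollify the data, add $\nu$ to the initial depth, and add $\nu\partial_x^2h$ and $\nu\partial_x^2(hu)$ to the right-hand sides of \eqref{SV}. While $h>0$, we have
\begin{align*}
\partial_tR+\Big(u+c-2\nu\frac{\partial_xh}h\Big)\partial_xR-\nu\partial_x^2R&\le a,\\
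\partial_tS+\Big(u-c-2\nu\frac{\partial_xh}h\Big)\partial_xS-\nu\partial_x^2S&\ge a .
\end{align*}
Consider the region $\{R\le K,\ S\ge-K\}$. On its side $R=K$ we have $u\ge0$ and $a\le1$. On its side $S=-K$ we have $u\le0$ and $a\ge1$. The invariant region principle \cite{CCS} therefore gives \eqref{trivial}, uniformly in $\nu$. The depth solves a linear parabolic equation in divergence form with bounded drift, so for fixed $\nu$ it stays bounded away from zero on bounded time intervals. Hence the viscous solution $(h^\nu,u^\nu)$ is global and smooth.

The source is uniformly bounded on bounded time intervals. The energy balance thus bounds $\nu\big((\partial_xh^\nu)^2+h^\nu(\partial_xu^\nu)^2\big)$ in $L^1_{\rm loc}$. For smooth $g$, on bounded sets of states, the Hessian of $\eta_g$ is dominated by a multiple of that of the energy, and $|\partial_x\eta_g|\le C(|\partial_xh|+h|\partial_xu|)$. So the entropy production is the sum of a term bounded in $L^1_{\rm loc}$ and a term tending to zero in $H^{-1}_{\rm loc}$. It is also bounded in $W^{-1,\infty}_{\rm loc}$. By Murat's lemma, the compactness theorem applies.

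Along a subsequence, $h^\nu\to h$ almost everywhere, and $u^\nu$ converges almost everywhere on $\{h>0\}$ to a function $u$. We may also assume that $z^\nu=|u^\nu|u^\nu$ converges weakly-$*$ to some $z$. On $\{h=0\}$ we define $u$ by $|u|u=z$.

The left-hand side of \eqref{ent} passes to the limit, and so does the right-hand side on the wet set. On the dry set, the approximate right-hand side is $-g'(u^\nu)z^\nu$, up to a bounded term tending to zero almost everywhere. There are three cases.
\begin{itemize}
\item For affine $g$, it converges weakly to $-g'(u)z$.
\item For $g=\xi_\pm^2$, it equals $-2(z^\nu)_\pm^{3/2}$. By convexity, its weak limits are at most $-2z_\pm^{3/2}=-g'(u)z$.
\item For convex $g$ with $g'(0)=0$, it is nonpositive.
\end{itemize}
This proves (a) and (b).
\end{proof}

\begin{thebibliography}{99}
\bibitem{BM} N.~J. Balmforth and S. Mandre. Dynamics of roll waves. \emph{J. Fluid Mech.} 514, 2004.
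\bibitem{Brock} R.~R. Brock. Development of roll-wave trains in open channels. \emph{J. Hydraul. Div. ASCE} 95, 1969.
\bibitem{CDK} H.-C. Chang, E.~A. Demekhin and E. Kalaidin. Coherent structures, self-similarity, and universal roll wave coarsening dynamics. \emph{Phys. Fluids} 12, 2000.
\bibitem{CLL} G.-Q. Chen, C.~D. Levermore and T.-P. Liu. Hyperbolic conservation laws with stiff relaxation terms and entropy. \emph{Comm. Pure Appl. Math.} 47, 1994.
\bibitem{CCS} K.~N. Chueh, C.~C. Conley and J.~A. Smoller. Positively invariant regions for systems of nonlinear diffusion equations. \emph{Indiana Univ. Math. J.} 26, 1977.
\bibitem{Dafermos} C.~M. Dafermos. \emph{Hyperbolic Conservation Laws in Continuum Physics}. Fourth edition, Springer, 2016.
\bibitem{DiPerna} R.~J. DiPerna. Convergence of the viscosity method for isentropic gas dynamics. \emph{Comm. Math. Phys.} 91, 1983.
\bibitem{Dressler} R.~F. Dressler. Mathematical solution of the problem of roll-waves in inclined open channels. \emph{Comm. Pure Appl. Math.} 2, 1949.
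\bibitem{GJO} M. Goldman, M. Josien and F. Otto. New bounds for the inhomogenous Burgers and the Kuramoto-Sivashinsky equations. \emph{Comm. Partial Differential Equations} 40, 2015.
\bibitem{GP} F. Golse and B. Perthame. Optimal regularizing effect for scalar conservation laws. \emph{Rev. Mat. Iberoam.} 29, 2013.
\bibitem{Jeffreys} H. Jeffreys. The flow of water in an inclined channel of rectangular section. \emph{Philos. Mag.} 49, 1925.
\bibitem{JK} S. Jin and M.~A. Katsoulakis. Hyperbolic systems with supercharacteristic relaxations and roll waves. \emph{SIAM J. Appl. Math.} 61, 2000.
\bibitem{JNRYZ} M.~A. Johnson, P. Noble, L.~M. Rodrigues, Z. Yang and K. Zumbrun. Spectral stability of inviscid roll waves. \emph{Comm. Math. Phys.} 367, 2019.
\bibitem{JZN} M.~A. Johnson, K. Zumbrun and P. Noble. Nonlinear stability of viscous roll waves. \emph{SIAM J. Math. Anal.} 43, 2011.
\bibitem{LPS} P.-L. Lions, B. Perthame and P.~E. Souganidis. Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates. \emph{Comm. Pure Appl. Math.} 49, 1996.
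\bibitem{LPT} P.-L. Lions, B. Perthame and E. Tadmor. Kinetic formulation of the isentropic gas dynamics and $p$-systems. \emph{Comm. Math. Phys.} 163, 1994.
\bibitem{Noble} P. Noble. On the spectral stability of roll-waves. \emph{Indiana Univ. Math. J.} 55, 2006.
\bibitem{Tsuge} N. Tsuge. Existence of a time periodic solution for the compressible Euler equations with a time periodic outer force in a bounded interval. \emph{Arch. Ration. Mech. Anal.} 247, 2023.
\bibitem{YZ} Z. Yang and K. Zumbrun. Stability of hydraulic shock profiles. \emph{Arch. Ration. Mech. Anal.} 235, 2020.
\bibitem{Yong} W.-A. Yong. Entropy and global existence for hyperbolic balance laws. \emph{Arch. Ration. Mech. Anal.} 172, 2004.
\end{thebibliography}

\end{document}
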